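\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\setsep}{:\;}
\newcommand{\Sig}{\boldsymbol{\Sigma}^0}

\begin{document}

\title[Comparing Polish spaces of Banach spaces]{Comparing Polish spaces of Banach spaces:\\ a short proof}
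\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'uth, Dole\v{z}al, Doucha and Kurka proved that two codings of separable Banach spaces, by norms and by closed subspaces with an admissible topology, can be translated into each other by $\Sig_2$-measurable mappings. We give a short proof. The difficult direction rests on the fact that the Banach--Mazur embedding depends continuously on the norm, provided that the dual ball is parametrized by a nearest point map in $\ell_2$.

The argument works for all pseudonorms, and so it also answers a question of these authors.
\end{abstract}
\maketitle

\section*{Introduction}

To speak of the complexity of a class of separable Banach spaces, one needs a space of codes. Bossard \cite{Bo02} used the standard Borel space $SB(X)$ of closed subspaces of a universal space $X$. Exact Borel ranks require a topology, and two ways of providing one are in use. Godefroy and Saint-Raymond \cite{GS18} equip $SB(X)$ with what they call admissible topologies. C\'uth, Dole\v{z}al, Doucha and Kurka \cite{CDDK} work instead with the space $\PP$ of pseudonorms on a fixed countable vector space, and with its subspace $\B$ of norms.

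The two approaches are tied together by the comparison theorem of \cite{CDDK}, the first main result of that paper: one can pass from a norm to an isometric subspace of $X$, and back, in a $\Sig_2$-measurable way. The aim of this note is to give a short proof of this theorem, in the following stronger form.

\begin{thmx}\label{thm:A}
Let $X$ be an isometrically universal separable Banach space, and let $SB(X)$ carry an admissible topology. Then there are
\begin{enumerate}[(1)]
\item a $\Sig_2$-measurable mapping $\Phi:\PP\to SB(X)$ with $\Phi(\mu)\equiv X_\mu$ for all $\mu$;
\item a continuous mapping $\Psi:SB(X)\to\PP$ with $X_{\Psi(F)}\equiv F$ for all $F$;
\item a $\Sig_2$-measurable mapping $\Theta:SB_\infty(X)\to\B$ with $X_{\Theta(F)}\equiv F$ for all $F$.
\end{enumerate}
\end{thmx}

The comparison theorem consists of (3) and the restriction of (1) to $\B$. (Norms code only infinite-dimensional spaces, which is why $SB_\infty(X)$ appears in (3).) On the whole of $\PP$, a $\Sig_3$-measurable mapping is obtained in \cite[Theorem 2.14]{CDDK}. Part (1) improves this and gives a positive answer to \cite[Question 2]{CDDK}.

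The difficulty lies in (1). A Borel mapping defined on $\B$ goes back to Kurka \cite[Lemma 2.4]{Ku18}. To reach the class $\Sig_2$, one looks for embeddings of the spaces $X_\mu$ into $X$ that vary continuously with $\mu$.

\begin{thmx}\label{thm:B}
Let $Q=\{t\in\ell_2\setsep |t_k|\leq 2^{-k}\text{ for all }k\}$ be the Hilbert cube. There are continuous mappings $\chi_k:\PP\to C(Q)$, $k\in\Nat$, such that
\[
\Big\|\sum_k a_k\chi_k(\mu)\Big\|_\infty=\mu(a),\qquad \mu\in\PP,\ a\in c_{00}.
\]
\end{thmx}

For $\B$ in place of $\PP$ this is \cite[Proposition 2.12]{CDDK}, and the case of $\PP$ is left open there. The proof in \cite{CDDK} takes several pages. The problem is first turned into one about simultaneous extension of functionals, by means of a Banach space constructed for the purpose. An approximate version of that problem is solved by a quantitative Hahn--Banach recursion, and the approximate solutions are then glued over dyadic scales.

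We need none of these steps. The classical proof of the Banach--Mazur theorem \cite[Chapter XI, \S 8]{Ba32} views vectors as functions on the dual ball, and pulls them back along some continuous surjection from a fixed compact space. We place the dual ball inside $Q$ and let the surjection be the nearest point map. This map is characterized by non-strict inequalities which are continuous in $\mu$. Hence it has a closed graph, and so it is continuous in $\mu$.

The ingredients are old. The affine embedding of a compact convex set into $\ell_2$ is familiar from Keller's work \cite{Ke31}. Parametrization of a varying convex set by a fixed set is a classical topic in set-valued analysis \cite{EV71}, where metric projections are a standard source of selections, see e.g.\ \cite{KN86}. Closest to Theorem~\ref{thm:B}, apart from \cite{CDDK}, is a recent construction of Ishiki \cite[Section 11]{Is26}. He makes the Banach--Mazur embedding continuous in the norm on a fixed space $\Rea^n$, by dividing the points of the Euclidean sphere by their dual norms. For Banach lattices, Niwi\'nski \cite{Ni26} uses compact sets of functionals to get a Borel analogue of (1). As far as we know, the nearest point map has not been applied to the present problem before.

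The passage from Theorem~\ref{thm:B} to (1), and the proofs of (2) and (3), are short and follow \cite{GS18} and \cite{CDDK}. We give them in full, so that no result of these two papers is assumed. Beyond basic functional analysis and topology, the only tool is Michael's selection theorem, and it is not needed for (1).

\subsection*{Notation}
Banach spaces are real, and $X\equiv Y$ means that $X$ and $Y$ are linearly isometric. A Banach space is \emph{isometrically universal} if it contains a linearly isometric copy of every separable Banach space. The inner product of $\ell_2$ is written $\langle\cdot,\cdot\rangle$. For the Borel classes we follow \cite{Ke95}. In particular, a mapping is \emph{$\Sig_2$-measurable} if preimages of open sets are $F_\sigma$.

\section{The Polish spaces \texorpdfstring{$\PP$, $\B$ and $SB(X)$}{P, B and SB(X)}}

In this section we recall the codings and relate both of them to sequences of vectors.

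\begin{definition}
Let $(e_k)$ be the canonical basis of $c_{00}$, and let $V\subseteq c_{00}$ be its rational span. The space $\PP\subseteq\Rea^V$ consists of the pseudonorms on $V$ and has the topology of pointwise convergence. Each $\mu\in\PP$ extends uniquely to a pseudonorm on $c_{00}$, still written $\mu$, and $X_\mu$ is the completion of $(c_{00},\mu)/\{\mu=0\}$. The subspace $\B\subseteq\PP$ consists of those $\mu$ which are norms on $c_{00}$.
\end{definition}

For each $n$, the function $(\mu,a)\mapsto\mu(a)$ is continuous on $\PP\times\Span\{e_1,\dots,e_n\}$. This follows by rational approximation from $|\mu(a)-\mu(b)|\leq\sum_{k\leq n}|a_k-b_k|\,\mu(e_k)$.

\begin{definition}
For a separable Banach space $X$, let $SB(X)$ be the set of its closed linear subspaces and $SB_\infty(X)$ the set of the infinite-dimensional ones. For an open set $U\subseteq X$, write $E^+(U)$ for the family of those $F$ which meet $U$. An \emph{admissible topology} on $SB(X)$ is one induced by a Polish topology on the hyperspace of closed subsets of $X$ such that
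\begin{enumerate}[(i)]
\item all the sets $E^+(U)$ are open;
\item some subbasis consists of countable unions of sets $E^+(U)\setminus E^+(W)$, with $U,W\subseteq X$ open.
\end{enumerate}
\end{definition}

From now on $SB(X)$ carries such a topology. We use only that it is separable and metrizable and inherits (i) and (ii).

Two remarks will serve to verify $\Sig_2$-measurability of mappings between separable metrizable spaces. First, a difference of two open sets is $F_\sigma$. Second, it suffices to check the preimages of the sets from a subbasis, because every open set is a countable union of finite intersections of such sets.

\begin{notation}
For a sequence $x=(x_k)\in X^\Nat$ we put
\[
S(x)=\overline{\Span}\{x_k\setsep k\in\Nat\}\qquad\text{and}\qquad N(x)(a)=\Big\|\sum_k a_kx_k\Big\|,\quad a\in c_{00}.
\]
\end{notation}

Clearly $N:X^\Nat\to\PP$ is continuous, and $N(x)\in\B$ if the vectors $x_k$ are linearly independent. The assignment $e_k\mapsto x_k$ induces an isometry
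\begin{equation}\label{eq:NS}
X_{N(x)}\equiv S(x).
\end{equation}

\begin{lemma}\label{lem:span}
The mapping $S:X^\Nat\to SB(X)$ is $\Sig_2$-measurable.
\end{lemma}
\begin{proof}
For an open set $U\subseteq X$, the set
\[
S^{-1}(E^+(U))=\bigcup_{a\in c_{00}}\Big\{x\in X^\Nat\setsep\sum_k a_kx_k\in U\Big\}
\]
is open. So the preimage of $E^+(U)\setminus E^+(W)$ is $F_\sigma$, and (ii) applies.
\end{proof}

\section{Reductions between the codings}

By \eqref{eq:NS}, a right inverse of $S$ turns subspaces into pseudonorms, and a right inverse of $N$ turns pseudonorms into subspaces. We shall find continuous right inverses of both mappings. The first subsection deals with $S$ and proves parts (2) and (3) of Theorem~\ref{thm:A}. The second, which is independent of the first, deals with $N$ and proves part (1).

\subsection{Reductions from \texorpdfstring{$SB(X)$ to $\PP$ and $\B$}{SB(X) to P and B}}

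We use Michael's theorem \cite[Theorem 3.2$''$]{Mi56} in the following form. \emph{Let $Z$ be a metrizable space, and let $G(z)$, $z\in Z$, be nonempty closed convex subsets of a Banach space $X$. If $\{z\setsep G(z)\cap U\neq\emptyset\}$ is open for every open $U\subseteq X$, then there is a continuous $g:Z\to X$ with $g(z)\in G(z)$ for all $z$.}

The next lemma is a weak form of \cite[Theorem 4.1]{GS18}. Its proof is standard, compare \cite[Section 4]{Ni26}.

\begin{lemma}\label{lem:sel}
There is a continuous mapping $f=(f_n):SB(X)\to X^\Nat$ with $S(f(F))=F$ for all $F$.
\end{lemma}
\begin{proof}
Let $(U_n)$ be a basis of the topology of $X$ consisting of open balls. By (i), the set $O_n=E^+(U_n)$ is open in $SB(X)$. For $F\in O_n$, the set $\overline{F\cap U_n}$ is nonempty, closed and convex, and it meets an open set $U$ exactly when $F\in E^+(U\cap U_n)$. Michael's theorem thus gives a continuous $g_n:O_n\to X$ with $g_n(F)\in\overline{F\cap U_n}$. For each $F$, the vectors $g_n(F)$ with $F\in O_n$ form a dense subset of $F$.

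Choose a continuous $\varphi_n:SB(X)\to[0,1]$ which is positive exactly on $O_n$. Put $f_n=\varphi_ng_n$ on $O_n$ and $f_n=0$ elsewhere. Since $g_n$ is bounded, $f_n$ is continuous. The vectors $f_n(F)$ have the same span as the vectors $g_n(F)$ with $F\in O_n$, so $S(f(F))=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2) and (3)]
For (2), take $\Psi=N\circ f$.

For (3) we discard the superfluous vectors, as in \cite[Proposition 2.6]{CDDK}. For $F\in SB_\infty(X)$ and $k\in\Nat$, let $n_k(F)$ be the least $n$ such that $f_1(F),\dots,f_n(F)$ span a space of dimension at least $k$. The sequence $y(F)=(f_{n_k(F)}(F))_k$ is linearly independent and has the same span as $f(F)$. So $\Theta=N\circ y$ takes values in $\B$, and $X_{\Theta(F)}\equiv F$ by \eqref{eq:NS}.

The linearly independent $k$-tuples form an open subset of $X^k$. Hence the sets $\{n_k\leq n\}$ are open in $SB_\infty(X)$, and the sets $\{n_k=n\}$ are $F_\sigma$. For an open $U\subseteq X$, it follows that
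\[
\{F\setsep y(F)_k\in U\}=\bigcup_n\big(\{n_k=n\}\cap f_n^{-1}(U)\big)
\]
is $F_\sigma$. Thus $y$ is $\Sig_2$-measurable, and so is $\Theta$.
\end{proof}

\subsection{An optimal reduction from \texorpdfstring{$\PP$ to $SB(X)$}{P to SB(X)}}

We first note that Theorem~\ref{thm:B} is all that remains to be proved.

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
As $Q$ is compact and metrizable, $C(Q)$ is separable, and we may regard it as a subspace of $X$. Theorem~\ref{thm:B} gives a continuous mapping $\chi=(\chi_k):\PP\to X^\Nat$ with $N(\chi(\mu))=\mu$. Then $\Phi=S\circ\chi$ is $\Sig_2$-measurable by Lemma~\ref{lem:span}, and $\Phi(\mu)\equiv X_\mu$ by \eqref{eq:NS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{The dual ball.} For $\mu\in\PP$ and $y\in\ell_2$, put
\[
w_k(\mu)=2^k\big(1+\mu(e_k)\big),\qquad h(\mu,y)=\Big\|\sum_{k=1}^\infty\frac{y_k}{w_k(\mu)}\,e_k\Big\|_{X_\mu}.
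\]
The $k$th term of the series has norm at most $2^{-k}|y_k|$. So $h(\mu,\cdot)$ is a pseudonorm on $\ell_2$, with $h(\mu,y)\leq\sum_k2^{-k}|y_k|\leq\|y\|_2$. The norm of the $n$th partial sum is a continuous function of $(\mu,y)$ which differs from $h(\mu,y)$ by at most $2^{-n}\|y\|_2$. Hence $h$ is continuous on $\PP\times\ell_2$.

Consider the rescaled dual ball
\[
K_\mu=\{s\in\ell_2\setsep\langle s,y\rangle\leq h(\mu,y)\text{ for all }y\in\ell_2\}.
\]
It is closed, convex and symmetric, and it contains $0$. Testing on the unit vectors shows that $K_\mu\subseteq Q$. A linear functional dominated by $h(\mu,\cdot)$ is bounded, so it is given by a point of $K_\mu$. The Hahn--Banach theorem therefore yields
\begin{equation}\label{eq:HB}
\max_{s\in K_\mu}\langle s,y\rangle=h(\mu,y),\qquad y\in\ell_2.
\end{equation}

\emph{The nearest point map.} For $t\in Q$, let $p(\mu,t)$ be the point of $K_\mu$ nearest to $t$ in $\ell_2$. By the usual criterion in a Hilbert space, it is the unique $s\in K_\mu$ such that $\langle s',t-s\rangle\leq\langle s,t-s\rangle$ for all $s'\in K_\mu$. In view of \eqref{eq:HB}, this says that $s=p(\mu,t)$ if and only if
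\[
\langle s,y\rangle\leq h(\mu,y)\ \text{ for all }y\in\ell_2\qquad\text{and}\qquad h(\mu,t-s)\leq\langle s,t-s\rangle.
\]
These are closed conditions on $(\mu,t,s)$. So $p:\PP\times Q\to Q$ has a closed graph. Since $Q$ is compact, $p$ is continuous.

\emph{The embedding.} Define
\[
\chi_k(\mu)(t)=w_k(\mu)\,p(\mu,t)_k,\qquad\mu\in\PP,\ t\in Q.
\]
This is a continuous function of $(\mu,t)$, and $Q$ is compact, so $\chi_k$ is a continuous mapping from $\PP$ to $C(Q)$. Given $\mu\in\PP$ and $a\in c_{00}$, let $y=(a_kw_k(\mu))_k$. The map $p(\mu,\cdot)$ fixes the points of $K_\mu$, so it sends $Q$ onto $K_\mu$. By the symmetry of $K_\mu$ and \eqref{eq:HB},
\[
\Big\|\sum_ka_k\chi_k(\mu)\Big\|_\infty=\max_{t\in Q}|\langle p(\mu,t),y\rangle|=\max_{s\in K_\mu}\langle s,y\rangle=h(\mu,y)=\mu(a).\qedhere
\]
\end{proof}

\begin{remark}
In general, $\Phi$ cannot be chosen continuous. Take any admissible topology and make the zero subspace an isolated point. The new topology is Polish by \cite[Lemma 13.2]{Ke95}, and it is admissible because the added open set is $E^+(X)\setminus E^+(X\setminus\{0\})$. If $\Phi$ were continuous for it, the zero pseudonorm would be an isolated point of the convex set $\PP$, which is absurd.
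\end{remark}

We finish with the consequence for Borel ranks.

\begin{corollary}
Let $X$ be as in Theorem~\ref{thm:A}, let $\mathcal C$ be a class of separable Banach spaces closed under linear isometries, and let $1\leq\alpha<\omega_1$. Put $A=\{\mu\in\PP\setsep X_\mu\in\mathcal C\}$ and $A'=SB(X)\cap\mathcal C$. If $A$ is $\Sig_\alpha$, then so is $A'$. If $A'$ is $\Sig_\alpha$, then $A$ is $\Sig_{1+\alpha}$. The same holds for the multiplicative classes.
\end{corollary}
\begin{proof}
We have $A'=\Psi^{-1}(A)$ and $A=\Phi^{-1}(A')$. By induction on $\alpha$, the preimage of a $\Sig_\alpha$ set under a $\Sig_2$-measurable mapping is $\Sig_{1+\alpha}$. For the multiplicative classes, pass to complements.
\end{proof}

Our argument does not settle \cite[Question 1]{CDDK}, which asks whether the pseudonorms coding infinite-dimensional spaces can be turned into norms continuously, keeping the isometry type.

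\end{document}
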